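\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\absorbs}{\trianglelefteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{A bounded width theorem for algebras of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C$ be a reduct of a finitely bounded homogeneous structure, or the
model-complete core of such a reduct. Suppose that $\C$ has polymorphisms
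that act on its own orbits as weak near-unanimity operations of all arities
at least three. We prove that the constraint satisfaction problem of $\C$
has bounded width, and that $\C$ is itself finitely bounded and homogeneous,
up to interdefinability. We need no Ramsey expansion and no compatibility
between the polymorphisms and the ambient structure.
\end{abstract}

\section{Introduction}

A loop lemma uses compatible operations to solve a single constraint. At the
end of his paper on the local loop lemma, Ol\v s\'ak~\cite{Olsak} asks how to
solve several constraints of arbitrary arities simultaneously. He also asks
whether combinatorics on words can help with oligomorphic structures and
their constraint satisfaction problems (CSPs).

The main open problem about these CSPs is the conjecture of Bodirsky and
Pinsker, see~\cite{Book}. It concerns first-order reducts of finitely bounded
homogeneous structures, and predicts that the CSP is tractable whenever the
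model-complete core has polymorphisms satisfying non-trivial equations up to
automorphisms.

The principal general source of tractability is the following. An operation
$f$ \emph{acts on the orbits} of a permutation group, or is \emph{canonical}
for it, if the orbit of $f(c_1,\ldots,c_n)$ depends only on the orbits of the
tuples $c_1,\ldots,c_n$. A \emph{weak near-unanimity} (WNU) operation is an
idempotent operation $w$ with
\[
w(y,x,\ldots,x)=w(x,y,x,\ldots,x)=\cdots=w(x,\ldots,x,y).
\]
Bodirsky and Mottet used canonical operations to reduce infinite CSPs to
finite ones. Together with the bounded width theorem of Barto and
Kozik~\cite{BKwidth}, their reduction yields the next result.

\begin{theorem}[\cite{BM,MNPW}]
\label{known}
Let $\C$ be a reduct, in a finite signature, of a finitely bounded
homogeneous structure $\A$. If polymorphisms of $\C$ act on the orbits of
$\Aut(\A)$ as WNU operations of all arities $n\geq3$, then the CSP of $\C$
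has bounded width.
\end{theorem}

For several families of cores, a condition of this kind describes bounded
width exactly~\cite{MNPW,Smooth}. However, it refers to $\A$, which is not
determined by $\C$. For example, $(\mathbb Q;\neq)$ has the required
operations on its own orbits, but not on those of $(\mathbb Q;<)$. To apply
the theorem, one must first find the right $\A$, and there has been no
general reason for it to exist.

This difficulty has recently become more serious. Finitely bounded
homogeneous structures need not have precompact Ramsey expansions~\cite{BHK},
and they can have continuum many reducts~\cite{CFKP}. The latter paper also
announces that passing to the model-complete core can leave the class of
their reducts altogether.

We remove $\A$ from the algebraic assumption. The right ambient structure
always exists, and it is $\C$ itself.

\begin{theorem}
\label{main}
Let $\C$ be a reduct of a finitely bounded homogeneous structure, or the
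model-complete core of such a reduct. Assume that for every $n\geq3$ some
$n$-ary polymorphism of $\C$ acts on the orbits of $\Aut(\C)$ as a WNU
operation. Then
\begin{enumerate}
\item $\C$ is first-order interdefinable with a finitely bounded homogeneous
  structure,
\item the CSP over any finite set of relations of $\C$ has bounded width.
  In particular, it is solvable in polynomial time.
\end{enumerate}
\end{theorem}

A simple special case concerns convex structures. Those that are already
known to be finitely bounded were treated by Baader and Rydval~\cite{BR}.

\begin{corollary}
\label{convex}
Let $\C$ be a reduct of a finitely bounded homogeneous structure. If $\C$ is
homogeneous in its own, possibly infinite, signature and $\C^2$ embeds into
$\C$, then both conclusions of Theorem~\ref{main} hold.
\end{corollary}
\begin{proof}
Let $f$ be the embedding. An atomic formula holds for $f(c,c')$ exactly when
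it holds for both $c$ and $c'$. By homogeneity, $f$ acts on orbits as a
semilattice operation, so its iterates act as WNU operations.
\end{proof}

The main step in the proof does not use finite boundedness. It says that a
locally consistent system of constraints can be solved up to an arbitrary
finite colouring (Theorem~\ref{colour}). One can view it as a pseudo-loop
lemma for many relations at once. Its proof does not invoke the bounded width
theorem for finite structures, which it contains as a special case.

We use the partite construction of Ne\v set\v ril and R\"odl~\cite{NR}. The
construction is controlled by a Helly property of stable elements, a notion
adapted from Zhuk's strong subalgebras~\cite{Zhuk} and Brady's stable
subalgebras~\cite{Brady}. The new point is a family of algebras that every
step of the construction preserves exactly. This lets a fixed level of
consistency last through arbitrarily many steps.

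Theorem~\ref{main} does not settle the Bodirsky--Pinsker conjecture. It
requires canonical operations, and it does not cover linear equations.

\subsection{Outline}

Section~\ref{prelim} fixes the notation and states the results we quote.
Section~\ref{mainproof} reduces Theorem~\ref{main} to Theorem~\ref{colour}.
We prove the latter in Section~\ref{colourproof}, postponing a proposition
about finite algebras to Section~\ref{stable}. Section~\ref{conclusion}
examines the assumptions.

\section{Preliminaries and notation}
\label{prelim}

\subsection{Words, lines}

Let $\Lambda$ be a finite non-empty alphabet. A \emph{line} of length $M$ is
a word $\lambda\in(\Lambda\cup\{*\})^M$ containing at least one $*$. For
$a\in\Lambda$, the word $\lambda(a)$ arises by replacing every $*$ with $a$.

\begin{theorem}[Hales, Jewett~\cite{HJ}]
For every $\Lambda$ and $r$ there is $M$ such that for every colouring of
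$\Lambda^M$ by $r$ colours, there is a line $\lambda$ for which all the words
$\lambda(a)$, $a\in\Lambda$, have the same colour.
\end{theorem}

\subsection{Algebras, absorption}

All our algebras are finite, and have a WNU operation $w_n$ for every
$n\geq3$ as their basic operations. Such algebras generate congruence
meet-semidistributive varieties~\cite{MM}. Subalgebras are non-empty, and
simple algebras have at least two elements. By idempotency, congruence classes
are subalgebras.

A subalgebra $B$ \emph{absorbs} $A$, written $B\absorbs A$, if some term
operation $t$ satisfies $t(a_1,\ldots,a_n)\in B$ whenever at most one $a_i$
lies outside $B$. An algebra is \emph{absorption-free} if no proper
subalgebra absorbs it.

We use the following elementary properties freely, see~\cite{BKabs}.
Absorption is transitive. It is preserved by images and preimages under
surjective homomorphisms, and by non-empty intersection of both sides with a
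subalgebra. Finitely many absorptions have a common witnessing term.
Consequently, minimal absorbing subalgebras are absorption-free, and so are
quotients of absorption-free algebras. Also, the minimal absorbing
subalgebras of a quotient of $A$ are exactly the images of those of $A$.

A subdirect product $Z\leq A_1\times A_2$ is \emph{linked} if it is connected
as a bipartite graph. We quote three results about our algebras.
\begin{itemize}
\item[(F1)] A linked subdirect product of two absorption-free algebras is the
  full product. This is the Absorption Theorem~\cite{BKabs}. In particular,
  if $A,S$ are absorption-free and $S$ is simple, then a subdirect
  $Z\leq A\times S$ is either full or the graph of a homomorphism $A\to S$.
\item[(F2)] A subdirect product of simple absorption-free algebras is full if
  all its projections to two distinct coordinates are full.
  See~\cite{BKwidth} and \cite[Proposition~8.1]{Kozik}.
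\item[(F3)] Every non-zero congruence contains a pair $(p,q)$, $p\neq q$,
  such that some binary polynomial restricts to a semilattice operation on
  $\{p,q\}$. Indeed, types $\mathbf 1$ and $\mathbf 2$ are omitted, so a
  trace of a minimal congruence has this property
  \cite[Chapter~4 and Theorem~9.10]{HM}.
\end{itemize}

\subsection{Structures, orbits}

Structures are relational and at most countable, and reducts are first-order
reducts. We count finite structures as $\omega$-categorical. We refer
to~\cite{Book} for background.

A structure $\A$ is \emph{homogeneous} if isomorphisms between its finite
substructures extend to automorphisms. It is \emph{finitely bounded} if its
signature is finite and, for some $b$, a finite structure embeds into $\A$
whenever all its substructures of size at most $b$ do.

Fix such an $\A$. Let $k\geq\max(3,b)$ exceed the arities of its relations.
Then the following holds for every finite set $V$.
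\begin{itemize}
\item[(A1)] The orbit of a tuple in $A^V$ is determined by the orbits of its
  restrictions to sets of size at most $k$.
\item[(A2)] Suppose that an orbit $\chi_T\subseteq A^T$ is given for each
  $T\subseteq V$ with $|T|\leq k$, and that $\chi_T|_{T'}=\chi_{T'}$ whenever
  $T'\subseteq T$. Then some $a\in A^V$ has $a|_T\in\chi_T$ for all these $T$.
\end{itemize}
For (A2), note that the orbits define an equivalence on $V$ and a structure
on its classes, which embeds into $\A$. We call any structure satisfying (A1)
\emph{$k$-homogeneous}.

An $\omega$-categorical structure is a \emph{model-complete core} if each of
its endomorphisms agrees on every finite set with an automorphism. Every
$\omega$-categorical structure is homomorphically equivalent to such a core,
which is unique up to isomorphism~\cite{Cores}.

If $\C$ is a reduct $\B$ of $\A$, or the model-complete core of $\B$, then
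there are maps $g\colon C\to A$ and $h\colon A\to C$ with the following
property.
\begin{itemize}
\item[(A3)] If $c\in C^V$ and $a\in A^V$ lies in the $\Aut(\A)$-orbit of
  $g(c)$, then $h(a)$ lies in the $\Aut(\C)$-orbit of $c$.
\end{itemize}
In the first case, take identity maps. In the second, take homomorphisms
between $\C$ and $\B$, and observe that $h\alpha g$ is an endomorphism of
$\C$ for every $\alpha\in\Aut(\A)$. By (A3), the orbit of $g(c)$ determines
the orbit of $c$.

For a finite set $X$, let $\Orb(X)$ be the finite set of $\Aut(\C)$-orbits on
$C^X$. A map $\rho\colon Y\to X$ induces a map $\Orb(X)\to\Orb(Y)$, written
$p\mapsto p\rho$. For an inclusion we write $p|_Y$. Two orbits $p\in\Orb(X)$
and $q\in\Orb(Y)$ that agree on $X\cap Y$ have a common extension to
$X\cup Y$: move a representative of one of them by an automorphism. We call
this \emph{gluing}.

Once we fix operations $w_3,w_4,\ldots$ acting on orbits as WNU operations,
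each $\Orb(X)$ becomes an algebra, and the maps $p\mapsto p\rho$ become
homomorphisms. An \emph{$\ell$-consistent system} on a finite set $V$ is a
family of subalgebras $K_U\leq\Orb(U)$, for $U\subseteq V$ with
$|U|\leq\ell$, such that
\[
K_U|_{U'}=K_{U'}\qquad\text{whenever }U'\subseteq U.
\]

\section{Proof of the main theorem}
\label{mainproof}

We first bound the arity needed to describe the orbits of $\C$. The argument
is a variant of the Ramsey argument of Chandra, Furst and Lipton for
multi-party protocols~\cite{CFL}.

\begin{proposition}
\label{arity}
Let $\C$ satisfy the assumptions of Theorem~\ref{main}, with a
$k$-homogeneous ambient structure $\A$. Then $\C$ is $k$-homogeneous.
\end{proposition}
\begin{proof}
Take $V$ with $|V|>k$, and let $\Lambda$ be the set of its $k$-element
subsets. Suppose that the homomorphism
$\Orb(V)\to\prod_{T\in\Lambda}\Orb(T)$ is not injective. By (F3), its kernel
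contains a pair $p\neq q$ such that a polynomial $\wedge$ is a semilattice
operation on $\{p,q\}$, say with $p\wedge q=p$. Fix a tuple $a\in p$. For
every $T\in\Lambda$, choose $b_T\in q$ with $b_T|_T=a|_T$.

Let $M$ be given by the Hales--Jewett theorem for $\Lambda$ and the number of
$\Aut(\A)$-orbits on $A^V$. Write $x_1\wedge\cdots\wedge x_M$ as a term with
constants, and replace each constant by a tuple representing it. We obtain a
map $\Phi\colon(C^V)^M\to C^V$ that is computed separately at each element of
$V$. On tuples from $p\cup q$, its value lies in $p$ if some argument does,
and in $q$ otherwise.

Colour a word $(T_1,\ldots,T_M)$ by the orbit of
$g(\Phi(b_{T_1},\ldots,b_{T_M}))$, and take a monochromatic line $\lambda$.
Let $\varphi(x)$ be the value of $\Phi$ with $x$ at the positions of $*$, and
$b_{\lambda_i}$ at every other position $i$. All the tuples
$g(\varphi(b_T))$ lie in one orbit. Since
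$\varphi(a)|_T=\varphi(b_T)|_T$ for every $T$, the tuple $g(\varphi(a))$ lies
in that orbit too, by (A1). As $\varphi(a)\in p$ and $\varphi(b_T)\in q$, this
contradicts (A3).
\end{proof}

The rest follows from the next theorem.

\begin{theorem}
\label{colour}
Let $\C$ be $\omega$-categorical and $k$-homogeneous, with fixed operations
$w_3,w_4,\ldots$ acting on its orbits as WNU operations. There is
$\ell\geq k$ with the following property.

Let $(K_U)$ be an $\ell$-consistent system on $V$, and let $\chi$ colour the
tuples in $C^T$, for $T\subseteq V$ with $|T|\leq k$, by finitely many
colours. Then there are tuples $c_T\in C^T$, one for each such $T$, so that
the orbit of $c_T$ belongs to $K_T$ and
\[
\chi(c_T|_{T'})=\chi(c_{T'})\qquad\text{whenever }T'\subseteq T.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take any $k$ large enough for (A1) and (A2). By Proposition~\ref{arity},
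Theorem~\ref{colour} applies and gives a number $\ell$.

\begin{claim}
\label{solution}
For every $\ell$-consistent system on $V$, there is $p\in\Orb(V)$ such that
$p|_T\in K_T$ whenever $|T|\leq k$.
\end{claim}
To see this, colour each tuple $c$ by the $\Aut(\A)$-orbit of $g(c)$, and take
the tuples $c_T$ from Theorem~\ref{colour}. Their colours satisfy the
assumption of (A2). Thus some $a\in A^V$ has $a|_T$ in the orbit of $g(c_T)$
for every $T$. By (A3), the orbit of $h(a)$ is as required.

For (1), let $\C'$ be the structure on $C$ whose relations are the orbits of
$k$-tuples. As $\C$ is $k$-homogeneous, $\C'$ is homogeneous and
interdefinable with $\C$. Consider a finite structure on $V$ whose
substructures of size at most $\ell$ embed into $\C'$. For $|U|\leq\ell$, the
embeddings of the substructure on $U$ form one orbit $p_U$. By idempotency,
the sets $K_U=\{p_U\}$ form an $\ell$-consistent system. Any tuple in the
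orbit given by Claim~\ref{solution} embeds the whole structure into $\C'$.
Hence $\C'$ is finitely bounded.

For (2), choose $k$ also at least as large as the arities of the given
relations. For an instance with variables $V$ and for $|U|\leq\ell$, let
$K_U$ initially consist of the orbits that satisfy all constraints within
$U$. While possible, choose $U'\subseteq U$ and delete an orbit from $K_U$
whose restriction is not in $K_{U'}$, or an orbit from $K_{U'}$ with no
extension in $K_U$. This is the usual local consistency procedure. It runs in
polynomial time and is expressible in Datalog~\cite{BD}.

Restrictions of a solution are never deleted, so there is no solution if some
$K_U$ becomes empty. Otherwise, the result is the largest family within the
initial sets that satisfies $K_U|_{U'}=K_{U'}$. Since the $w_n$ are
polymorphisms, the subalgebras generated by the $K_U$ form another such
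family. Thus the $K_U$ are subalgebras, and Claim~\ref{solution} gives a
solution.
\end{proof}

\section{Solutions up to colour}
\label{colourproof}

We prove Theorem~\ref{colour} using the following proposition, whose proof is
in Section~\ref{stable}.

\begin{proposition}
\label{helly}
One can assign to every algebra $R$ a non-empty subset $\St(R)$ so that the
following holds.
\begin{enumerate}
\item If $\varphi\colon R\to R'$ is a surjective homomorphism, then
  $\varphi(\St(R))=\St(R')$.
\item For every algebra $D$ there is a number $c$ such that, for all finite
  $I$ and $Q\leq R\leq D^I$, if $\pr_J\St(R)\subseteq\pr_JQ$ whenever
  $J\subseteq I$ and $|J|\leq c$, then $\St(R)\subseteq Q$.
\end{enumerate}
\end{proposition}

Take $c$ for $D=\Orb(\{1,\ldots,k\})$. By $k$-homogeneity, $\Orb(X)$ embeds
into $D^{X^k}$. Any $c$ coordinates of this power involve at most $ck$
elements of $X$. Hence, for $Q\leq R\leq\Orb(X)$,
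\begin{equation}
\label{orbithelly}
\bigl(\St(R)|_Y\subseteq Q|_Y\text{ for all }Y\subseteq X,\ |Y|\leq ck\bigr)
\ \Longrightarrow\ \St(R)\subseteq Q.
\end{equation}
Set $m=ck+k$ and $\ell=m+k$, and fix an $\ell$-consistent system $(K_U)$ on
$V$. For the rest of this section, $U$ and $U'$ denote subsets of $V$ of size
at most $m$.

\subsection{Pictures and their algebras}

A \emph{picture} is a finite set $P$ with a map $\pi\colon P\to V$ and a
non-empty family of subsets, called \emph{edges}. We require that subsets of
edges are edges, that edges have size at most $k$, and that $\pi$ is injective
on every edge. An edge $E$ lies \emph{over} $\pi(E)$, and we identify orbits
on $E$ with orbits on $\pi(E)$. Write $P_U=\pi^{-1}(U)$.

A \emph{homomorphism} of pictures commutes with $\pi$ and maps edges to
edges. We regard $V$ as a picture in which all sets of size at most $k$ are
edges. The set of \emph{solutions} of $P$ is
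\[
\Sol(P)=\{x\in\Orb(P): x|_E\in K_{\pi(E)}\text{ for every edge }E\}.
\]
It is either empty or a subalgebra.

For a picture $X$, we form $X^+$ by attaching a copy $V_E$ of the picture $V$
to every edge $E$ of $X$. The subset $\pi(E)$ of this copy is identified with
$E$, and all its other points are new. Every edge of $X^+$ is contained in
some $V_E$.

Let $X[U]=X\cup(X^+)_U$. Then $V_E\cap X[U]$ is a copy of $U\cup\pi(E)$, a set
of size at most $\ell$. An orbit in $\Orb(X[U])$ is \emph{$U$-admissible} if,
for every edge $E$ of $X$, its restriction to this copy belongs to
$K_{U\cup\pi(E)}$.

For $U'\subseteq U$, the restrictions of $U$-admissible orbits to $X[U']$ are
exactly the $U'$-admissible orbits. Indeed, consistency lets us extend a
$U'$-admissible orbit within each $V_E$, and we can glue these extensions one
at a time. Note also that the $\emptyset$-admissible orbits are the solutions
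of $X$.

For a picture $P$, let $R_U(P)$ be the subalgebra of $\Orb(P_U)$ generated by
all the orbits $x(\rho|_{P_U})$, where
\begin{itemize}
\item $X$ is any picture,
\item $\rho\colon P\to X^+$ is a homomorphism, and
\item $x\in\Orb(X[U])$ is $U$-admissible.
\end{itemize}
Generators exist: take $X$ empty, so that $X^+=V$, and $\rho=\pi$.

\begin{lemma}
\label{basic}
The algebras $R_U(P)$ have the following properties.
\begin{enumerate}
\item $R_U(P)|_{P_{U'}}=R_{U'}(P)$ for $U'\subseteq U$.
\item $\Sol(P)|_{P_U}\subseteq R_U(P)$.
\item $R_U(P)|_E\subseteq K_{\pi(E)}$ for every edge $E\subseteq P_U$.
\item A homomorphism $e\colon P\to P'$ induces a homomorphism
  $R_U(P')\to R_U(P)$. The latter is surjective if every homomorphism
  $\rho\colon P\to X^+$ equals $\rho'e$ for some homomorphism
  $\rho'\colon P'\to X^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) holds for the generating sets, by the extension property of
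admissible orbits. For (2), take $X=P$, let $\rho$ be the inclusion, and
extend the given solution to a $U$-admissible orbit. Item (3) holds for the
generators because $\rho(E)$ lies in some $V_F\cap X[U]$, and it passes to
$R_U(P)$ because $K_{\pi(E)}$ is a subalgebra. In (4), composition with $e$
maps generators to generators. Under the additional assumption, it reaches
all of them.
\end{proof}

A picture $P$ is \emph{good} if
\[
\St(R_U(P))\subseteq\Sol(P)|_{P_U}\qquad\text{for every }U.
\]
The left-hand side is non-empty, so a good picture has a solution.

\subsection{Construction of good pictures}

\begin{lemma}
\label{step}
Let $P$ be a good picture with an edge over a non-empty set $T$, and let
$r\geq1$. There is a good picture $P'$ such that, for every colouring of its
edges by $r$ colours, some homomorphism $P\to P'$ maps all edges over $T$ to
edges of one colour.
\end{lemma}
\begin{proof}
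Let $\Lambda$ be the set of edges of $P$ over $T$. For $E\in\Lambda$ and
$v\in T$, denote the point of $E$ over $v$ by $E(v)$. Take $M$ from the
Hales--Jewett theorem for $\Lambda$ and $r$, and put
\[
W=\{(u_1,\ldots,u_M)\in(P_T)^M:\pi(u_1)=\cdots=\pi(u_M)\}.
\]
Each line $\lambda$ of length $M$ defines an injective map
$e_\lambda\colon P_T\to W$ by
\[
e_\lambda(u)_i=
\begin{cases}
u&\text{if }\lambda_i=*,\\
\lambda_i(\pi(u))&\text{otherwise.}
\end{cases}
\]
Extend it to $P$ by adding a new point $e_\lambda(u)=(u,\lambda)$ for every
$u\notin P_T$. Let $P'$ consist of $W$ and all the new points, with the
natural map to $V$. Its edges are the sets $e_\lambda(E)$, where $\lambda$ is
a line and $E$ is an edge of $P$. Different copies $e_\lambda(P)$ intersect
only within $W$.

A word $(E_1,\ldots,E_M)\in\Lambda^M$ determines the edge
$\{(E_1(v),\ldots,E_M(v)):v\in T\}$ of $P'$, and the word $\lambda(E)$
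determines $e_\lambda(E)$. Thus the colouring property follows from the
choice of $M$. It remains to show that $P'$ is good.

\begin{claim}
\label{onto}
Every $e_\lambda$ induces a surjection $R_U(P')\to R_U(P)$.
\end{claim}
We use Lemma~\ref{basic}(4). Let $\rho\colon P\to X^+$ be a homomorphism. For
$E\in\Lambda$, the edge $\rho(E)$ lies in one of the attached copies of $V$.
So there is a homomorphism $\iota_E\colon V\to X^+$ such that
$\iota_E\pi=\rho$ on $E$. Choose a position $i$ with $\lambda_i=*$. Define
$\rho'$ on $W$ by $\rho'(u_1,\ldots,u_M)=\rho(u_i)$, and on the copy belonging
to a line $\mu$ by
\[
\rho'e_\mu=
\begin{cases}
\rho&\text{if }\mu_i=*,\\
\iota_{\mu_i}\pi&\text{otherwise.}
\end{cases}
\]
These definitions agree on $e_\mu(P_T)$. Every edge of $P'$ lies in one of
the copies, so $\rho'$ is a homomorphism. As $\rho'e_\lambda=\rho$, the claim
follows.

We first verify goodness for $U\supseteq T$. Let $x\in\St(R_U(P'))$. By
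Claim~\ref{onto} and Proposition~\ref{helly}(1), the orbit induced by $x$ on
each $e_\lambda(P_U)$ corresponds to an element of $\St(R_U(P))$. Since $P$ is
good, it extends to a solution of the copy $e_\lambda(P)$. The copies
intersect only within $W\subseteq P'_U$. We can therefore glue all these
solutions to $x$, and get a solution of $P'$ extending $x$. In particular,
$\Sol(P')$ is non-empty.

Now let $U$ be arbitrary. Put $R=R_U(P')$ and $Q=\Sol(P')|_{P'_U}$, so that
$Q\leq R$ by Lemma~\ref{basic}(2). Consider $Y\subseteq P'_U$ with
$|Y|\leq ck$. The set $U'=\pi(Y)\cup T$ has size at most $m$. By
Lemma~\ref{basic}(1), both $R$ and $R_{U'}(P')$ restrict onto
$R_{\pi(Y)}(P')$. Proposition~\ref{helly}(1) and the previous paragraph give
\[
\St(R)|_Y=\St(R_{U'}(P'))|_Y\subseteq\Sol(P')|_Y=Q|_Y.
\]
By~\eqref{orbithelly}, we have $\St(R)\subseteq Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colour}]
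Let $T_1,\ldots,T_n$ list the non-empty subsets of $V$ of size at most $k$.
Let $P^0$ be their disjoint union, where the edges are the subsets of the
summands. This picture is good. Indeed, by Lemma~\ref{basic}(3) and
consistency, any element of $R_U(P^0)$ extends within each summand, and the
extensions can be glued.

For $j=1,\ldots,n$, obtain a good picture $P^j$ by applying Lemma~\ref{step}
to $P^{j-1}$, the set $T_j$, and the number of colours of $\chi$. There is an
edge over $T_j$ in $P^{j-1}$, since $P^0$ maps homomorphically to it.

Let $z\in C^{P^n}$ represent a solution of $P^n$. Give each edge $E$ the
colour of $z|_E$, regarded as a tuple indexed by $\pi(E)$. For
$j=n,\ldots,1$, choose a homomorphism $P^{j-1}\to P^j$ that is monochromatic
on the edges over $T_j$, and pull the colouring back along it. Let
$e\colon P^0\to P^n$ be the composite.

The colour of an edge of $P^0$ now depends only on the set over which it
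lies. Hence the restrictions $c_T$ of $ze$ to the summands $T$, together with
the empty tuple, have the required properties.
\end{proof}

\section{Stable elements}
\label{stable}

In this section we prove Proposition~\ref{helly}. Let $\rad(M)$ denote the
intersection of the maximal proper congruences of an algebra $M$. If $|M|=1$,
it is the only congruence.

A \emph{reduction} of $R$ is a class of $\rad(M)$, where $M$ is a minimal
absorbing subalgebra of $R$. It is a proper subalgebra unless $|R|=1$. An
element $x\in R$ is \emph{stable} if a finite sequence of reductions leads
from $R$ to $\{x\}$. Let $\St(R)$ be the set of stable elements. This set is
non-empty. It contains $\St(R')$ whenever $R'$ is a reduction or a minimal
absorbing subalgebra of $R$.

\subsection{Homomorphic images}

The following lemma is close to the rectangularity results
in~\cite[Section~8]{Kozik}.

\begin{lemma}
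\label{prime}
Let $M$ be absorption-free, let $\mu$ be a maximal congruence of $M$, and let
$\alpha,\beta$ be congruences of $M$.
\begin{enumerate}
\item If $\alpha\not\leq\mu$, then $M\to M/\alpha\times M/\mu$ is surjective.
\item If $\alpha\wedge\beta\leq\mu$, then $\alpha\leq\mu$ or $\beta\leq\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from (F1). For (2), we may factor by $\alpha\wedge\beta$ and
assume that it is zero. Put $S=M/\mu$, and suppose that neither $\alpha$ nor
$\beta$ is below $\mu$.

Call a subalgebra $M'\leq M$ \emph{rich} if every class of $\alpha|_{M'}$ and
of $\beta|_{M'}$ maps onto $S$. By (1), $M$ is rich. Take a minimal rich
subalgebra $M'$. Its absorbing subalgebras are rich, because $S$ is
absorption-free. The classes of $\alpha|_{M'}\vee\beta|_{M'}$ are rich as
well. Thus $M'$ is absorption-free, and it is a linked subdirect product of
$A_1=M'/\alpha$ and $A_2=M'/\beta$. By (F1), $M'=A_1\times A_2$.

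Fix $s\in S$. Its preimage $Z$ in $M'$ is a proper subdirect product of $A_1$
and $A_2$, so it is not linked. Taking a simple quotient $S'$ of the algebra
of its connected components, we obtain surjective homomorphisms
$\sigma_i\colon A_i\to S'$ such that $\sigma_1(a_1)=\sigma_2(a_2)$ for all
$(a_1,a_2)\in Z$.

The image of $M'$ in $S'\times S'\times S$ has full binary projections, so it
is full by (F2). But each of its triples ending with $s$ has equal first two
entries, a contradiction.
\end{proof}

\begin{lemma}
\label{images}
If $\varphi\colon R\to R'$ is a surjective homomorphism, then the reductions
of $R'$ are exactly the images of the reductions of $R$.
\end{lemma}
\begin{proof}
The corresponding statement holds for minimal absorbing subalgebras, so we
may assume that $R$ is absorption-free. Put $\alpha=\ker\varphi$. The maximal
congruences of $R$ above $\alpha$ correspond to those of $R'$. Let
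$\mu_1,\ldots,\mu_n$ be the remaining ones.

By Lemma~\ref{prime}(2), we have
$\alpha\wedge\mu_1\wedge\cdots\wedge\mu_{j-1}\not\leq\mu_j$ for every $j$.
Repeated use of Lemma~\ref{prime}(1) shows that
\[
R\to R'\times R/\mu_1\times\cdots\times R/\mu_n
\]
is surjective. Therefore $\varphi$ maps the $\rad(R)$-class of any $x$ onto
the $\rad(R')$-class of $\varphi(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{helly}(1)]
By Lemma~\ref{images}, a sequence of reductions ending in $\{x\}$ maps to one
ending in $\{\varphi(x)\}$. Conversely, a sequence of reductions of $R'$
ending in $\{y\}$ lifts to $R$. Continuing the lifted sequence until it
reaches a singleton gives a stable preimage of $y$.
\end{proof}

\subsection{The Helly property}

\begin{proof}[Proof of Proposition~\ref{helly}(2)]
Let $t$ be a term of arity $a\geq2$ that witnesses every absorption between
subalgebras of $D$. Put
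\[
d=|D|,\qquad c_j=(d-j)(a+1),\qquad c=c_0.
\]
Consider any sequence of reductions $R=R_0,R_1,\ldots,R_d$. By
Lemma~\ref{images}, every projection to one coordinate shrinks in each step
until it is a singleton. So $R_d$ is a singleton, and all stable elements
arise in this way. Define
\[
N_j=R\cap\prod_{i\in I}\pr_iR_j.
\]
We prove by induction on $j$ that
\begin{equation}
\label{induction}
R_j\absorbs N_j,\qquad
\pr_J\St(R_j)\subseteq\pr_J(Q\cap N_j)\quad\text{for }|J|\leq c_j.
\end{equation}
For $j=0$, this is the assumption. For $j=d$ and $J=\emptyset$, it says that
$Q$ meets the singleton $N_d=R_d$, which is what we need.

Assume~\eqref{induction} for some $j<d$. Let $R_{j+1}$ be a class of
$\rad(M)$, where $M$ is a minimal absorbing subalgebra of $R_j$. Put
$B_i=\pr_iM$ and $N=R\cap\prod_iB_i$. Since $M\absorbs R_j\absorbs N_j$ and
$M\leq N\leq N_j$, we have $M\absorbs N$.

\begin{claim}
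\label{absorb}
If $|J|\leq c_{j+1}+2$, then $\pr_J\St(M)\subseteq\pr_J(Q\cap N)$.
\end{claim}
Let $x\in\St(M)$. By induction on $|L|$, for $L\subseteq I$, we find
$y\in Q\cap N_j$ that agrees with $x$ on $J$ and has $y_i\in B_i$ for all
$i\in L$. If $|L|<a$, apply~\eqref{induction} to $J\cup L$. Otherwise, choose
distinct $i_1,\ldots,i_a\in L$, and apply $t$ to the tuples already found for
$L\setminus\{i_1\},\ldots,L\setminus\{i_a\}$. This works because $t$ is
idempotent and witnesses $B_i\absorbs\pr_iR_j$. The case $L=I$ proves the
claim.

Call a map $q\colon N\to B_i/\nu$ given by $q(y)=y_i/\nu$ a \emph{factor} if
$i\in I$ and $\nu$ is a maximal congruence of $B_i$. Its target is simple and
absorption-free. By Lemma~\ref{prime}(2), every maximal congruence of $M$
contains the kernel of a coordinate projection, so it is the kernel of $q|_M$
for some factor $q$. By Lemma~\ref{images}, $\pr_iR_{j+1}$ is a class of
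$\rad(B_i)$. Consequently, for any $x\in R_{j+1}$,
\[
N_{j+1}=\{y\in N:q(y)=q(x)\text{ for all factors }q\},
\qquad R_{j+1}=M\cap N_{j+1}.
\]
In particular, $R_{j+1}\absorbs N_{j+1}$.

\begin{claim}
\label{dependence}
Let $q\colon N\to S$ be a factor, and let $\psi$ be a homomorphism from $N$
with $\ker(\psi|_M)\leq\ker(q|_M)$. If $x\in M$, $y\in N$ and
$\psi(y)=\psi(x)$, then $q(y)=q(x)$.
\end{claim}
Consider the subdirect product
\[
Z=\{(\psi(y),q(y)):y\in N,\ \psi(y)\in\psi(M)\}\leq\psi(M)\times S.
\]
The image of $M$ absorbs $Z$ and is the graph of a function. If $Z$ were
full, fixing the first coordinate would give an absorbing singleton in $S$.
So $Z$ is the graph of a function by (F1), which proves the claim.

Now take $x\in\St(R_{j+1})$ and $|J|\leq c_{j+1}$. By Claim~\ref{absorb},
\[
Y=\{y\in Q\cap N:y|_J=x|_J\}
\]
is non-empty, and hence a subalgebra. We have to find an element of $Y$ in
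$N_{j+1}$.

Choose factors $q_1,\ldots,q_n$, with targets $S_1,\ldots,S_n$, whose kernels
on $M$ are the distinct maximal congruences not containing
$\ker(\pr_J|_M)$. It suffices to find $y\in Y$ with $q_u(y)=q_u(x)$ for all
$u$. Indeed, Claim~\ref{dependence}, applied with $\psi=\pr_J$ or with some
$\psi=q_u$, then handles every other factor. We show that the image of $Y$ in
$S_1\times\cdots\times S_n$ is full. By (F2), it is enough to realize any
prescribed values of one or two of the $q_u$.

The surjectivity established in the proof of Lemma~\ref{images}, applied to
$M\to\pr_JM$, gives an element of $M$ that has the prescribed values and
agrees with $x$ on $J$. Let $R'$ be its $\rad(M)$-class. Both $\pr_JR'$ and
$\pr_JR_{j+1}$ equal the $\rad(\pr_JM)$-class of $x|_J$. By
Proposition~\ref{helly}(1),
\[
x|_J\in\St(\pr_JR_{j+1})=\pr_J\St(R').
\]
Hence some $z\in\St(R')\subseteq\St(M)$ agrees with $x$ on $J$. It also has
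the prescribed values, since factors are constant on $R'$.

Finally, apply Claim~\ref{absorb} to $z$ and to $J$ enlarged by the one or two
coordinates on which these factors depend. The resulting tuple lies in $Y$
and has the prescribed values. This completes the induction.
\end{proof}

\section{Conclusion}
\label{conclusion}

Finite boundedness enters the proof only once, through (A2), but it cannot be
omitted. Every Henson digraph is homogeneous in a finite signature and embeds
its own square, while some of these digraphs have undecidable CSPs,
see~\cite{Book}.

For the first conclusion of Theorem~\ref{main}, a single WNU operation is not
enough either. The following is a variant of an example of Lachlan,
see~\cite{Thomas}. Let $\A$ have domain
$\mathbb N\times\mathbb N\times\mathbb Z_2$, with relations for equality of
first coordinates, equality of second coordinates, and the value of the third.
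Regard $(i,j,b)$ as an edge with label $b$ in a bipartite graph. Enlarge
$\Aut(\A)$ by all maps
\[
(i,j,b)\mapsto(i,j,b+u(i)+v(j)),\qquad u,v\colon\mathbb N\to\mathbb Z_2,
\]
and let $\C$ be a reduct with the orbits of the resulting group. An orbit
records a bipartite multigraph and the sums of labels along its closed walks.

Apply an injection $\mathbb N^3\to\mathbb N$ in each of the first two
coordinates, and add in the third. This gives an operation that acts on the
orbits as a ternary WNU operation. We can take the two equivalences and the
relation ``four labelled edges form a closed walk with sum zero'' as the
relations of $\C$, and then the operation is a polymorphism. Yet the sum along
a long cycle is not determined by the orbits of proper subtuples. So $\C$ is
not $k$-homogeneous for any $k$.

The example leaves the algorithmic conclusion open.

\begin{question}
Let $\C$ be a reduct of a finitely bounded homogeneous structure, or its
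model-complete core, in a finite signature. Suppose that one polymorphism of
$\C$, of arity at least three, acts on the orbits of $\Aut(\C)$ as a WNU
operation. Is the CSP of $\C$ solvable in polynomial time?
\end{question}

The other obstacle on the way to the full conjecture is canonicity. In
Section~\ref{colourproof}, the WNU equations matter only through
Proposition~\ref{helly}. It would be useful to know which clones without
canonical WNU operations admit a similar choice of stable orbits in their
invariant relations.

\end{document}
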